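\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CP}{\mathcal P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\MM}{\widetilde M}
\newcommand{\HH}{\widetilde H}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Periodic orbits of symplectomorphisms]{On periodic orbits of symplectomorphisms and the Euler characteristic}
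\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove non-Hamiltonian versions of the Conley and Hofer--Zehnder conjectures in every dimension. Let $M^{2n}$ be a closed symplectically aspherical K\"ahler manifold or a symplectic nilmanifold, and let $\phi$ be a non-degenerate symplectomorphism of $M$, isotopic to the identity and with rational flux. Then either $\phi$ has infinitely many contractible periodic points, or it has exactly $(-1)^n\chi(M)$ contractible fixed points and all of them have Conley--Zehnder index zero. Both cases occur.

The proof compares the iterates of $\phi$ with those of an explicit twist map by means of a barcode. Equivariant Floer theory shows that the bars can only stretch under iteration, and a Hofer-type bound then makes them stabilize. A stable bar fixes the difference of the indices of its end points, whereas suitable iterations reverse that difference.
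\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the Main Result}

\subsection{Introduction}
This paper gives a sharp criterion for a non-Hamiltonian symplectomorphism to have infinitely many periodic orbits. It applies to non-degenerate maps with rational flux on a class of symplectically aspherical manifolds $M^{2n}$ that includes all the K\"ahler ones. For such a map, the set of contractible periodic points can be finite only if the number of contractible fixed points is $(-1)^n\chi(M)$.

The criterion is modeled on two conjectures from Hamiltonian dynamics. The Conley conjecture says that on many manifolds every Hamiltonian diffeomorphism has infinitely many periodic orbits. In the aspherical case it is a theorem of Salamon and Zehnder \cite{SaZ92} for non-degenerate maps, and of Hingston \cite{Hi09} (for tori) and Ginzburg \cite{Gi10} in general. The Hofer--Zehnder conjecture \cite[p.~263]{HZ} predicts the same conclusion, on any manifold, once there are more fixed points than homology requires. It is motivated by Franks' theorem on $S^2$ \cite{Fr92}, and Shelukhin \cite{Sh22} proved its homological form for monotone manifolds with semisimple quantum homology. In the same spirit, Ginzburg and G\"urel \cite{GG14} showed that on certain strictly monotone manifolds one hyperbolic periodic point is enough. Bator\'eo \cite{Ba13} extended their theorem to symplectomorphisms with rational flux. These last arguments rely on holomorphic spheres and do not apply to aspherical manifolds.

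For non-Hamiltonian maps of aspherical manifolds the picture is complete on surfaces. On a surface of genus $g\geq 2$ there are symplectomorphisms isotopic to the identity whose only periodic points are $2g-2$ hyperbolic fixed points, and any larger number of non-degenerate fixed points forces infinitely many periodic points; see \cite{Ba16,ABF24}. In higher dimensions, the closest results we know are those of Atallah, Bator\'eo and Ferreira \cite{ABF26}. They obtain infinitely many periodic points for a non-degenerate map in two situations:
\begin{itemize}
\item when $c_1|_{\pi_2(M)}=0$ and the Novikov homology of the flux is non-zero in one of the degrees $0$, $1$, $2n-1$, $2n$;
\item when $M=\T^4$ and some fixed point has even integer mean index.
\end{itemize}
They also state the expectation that, on $\T^{2n}$, a single non-degenerate fixed point should suffice. Their proofs use the growth of the Conley--Zehnder index, and index growth alone cannot settle the question even on $\T^4$; see Example~\ref{ex:index}.

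For the manifolds and fluxes considered here, we replace the four extreme degrees by all degrees other than $n$, and we prove the Hofer--Zehnder statement in all dimensions with no condition on indices. In particular, we confirm the expectation above for non-degenerate maps of $\T^{2n}$ with rational flux. Our theorem does not contain the results of \cite{ABF26}, which allow any flux and produce orbits of every large prime period. We do not treat degenerate maps or irrational flux; see Remark~\ref{rmk:limits}.

\subsection{Finitely or Infinitely Many Periodic Orbits (Main Theorem)}
Let $(M^{2n},\omega)$ be closed, connected and \emph{symplectically aspherical}, i.e., $[\omega]$ and $c_1$ vanish on $\pi_2(M)$. Let $\phi_t$ be a symplectic isotopy from the identity to $\phi=\phi_1$, extended by $\phi_{t+1}=\phi_t\circ\phi$. We call $x$ a \emph{contractible periodic point} if, for some $k\geq 1$, the path $\phi_t(x)$, $t\in[0,k]$, is a contractible loop. The least such $k$, which divides all the others, is the \emph{period} of $x$. Points of period one are the \emph{contractible fixed points}. We say that $\phi$ is \emph{non-degenerate} if $1$ is not an eigenvalue of $d\phi$ at any contractible fixed point. Nothing is assumed about the iterates of $\phi$.

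For a closed one-form $\theta$, define $X_\theta$ by $\omega(X_\theta,\cdot)=-\theta$. If $\phi_t$ is generated by $X_{\theta_t}$, its \emph{flux} is the class $\mathbf a=\big[\int_0^1\theta_t\,dt\big]\in H^1(M;\R)$. We write $b_i(\mathbf a)$ for the Novikov Betti numbers of $\mathbf a$. Following \cite{Ba13}, we call $\mathbf a$ \emph{rational} if
\[
\langle \mathbf a,\pi_1(M)\rangle=h_1\Z
\]
for some real number $h_1$. We take $h_1>0$, since zero flux is covered by \cite{SaZ92}. Rational classes are dense in $H^1(M;\R)$ when this space is non-zero. Finally, we call $\mathbf a$ \emph{aperiodic} if it contains a closed form $\theta$ such that every contractible closed orbit of $X_\theta$ is constant. This is a condition on the class and not on $\phi$, and on a K\"ahler manifold it always holds (Proposition~\ref{prop:examples}).

\begin{Theorem}[Main Theorem]\label{thm:main}
Let $M^{2n}$ be closed, connected and symplectically aspherical, and let $\phi_t$ be a symplectic isotopy whose flux $\mathbf a$ is rational and aperiodic. Assume that $\phi=\phi_1$ is non-degenerate and has only finitely many contractible periodic points. Then
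\begin{itemize}
\item[(i)] every contractible fixed point has Conley--Zehnder index zero and mean index zero;
\item[(ii)] there are exactly $(-1)^n\chi(M)$ contractible fixed points;
\item[(iii)] $b_i(\mathbf a)=0$ for all $i\neq n$.
\end{itemize}
The same conclusions hold if, instead of finiteness, we assume only that there is $N\in\N$ such that no contractible periodic point has a period which is greater than one and relatively prime to $N$.
\end{Theorem}

The next proposition, proved in Section~\ref{sec:proofprop}, supplies manifolds to which the theorem applies and shows that it is sharp.

\begin{Proposition}\label{prop:examples}
\
\begin{itemize}
\item[(a)] Every class in $H^1(M;\R)$ is aperiodic if $M$ is a closed K\"ahler manifold, or a nilmanifold with an invariant symplectic form.
\item[(b)] On a product $M_1\times M_2$, the sum of aperiodic classes of the factors is aperiodic. The zero class is aperiodic on any manifold.
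\item[(c)] Let $M$ be closed and K\"ahler, and let $\alpha$ be a holomorphic one-form with non-degenerate zeros. Then the contractible periodic points of the time-one map of $X_{\operatorname{Re}\alpha}$ are exactly the zeros of $\alpha$, and they are hyperbolic.
\end{itemize}
\end{Proposition}

\begin{Corollary}\label{cor:main}
Let $M^{2n}$ be a closed symplectically aspherical K\"ahler manifold, or a nilmanifold with an invariant symplectic form. Let $\phi$ be non-degenerate with rational flux $\mathbf a$. Then $\phi$ has infinitely many contractible periodic points in each of the following cases.
\begin{itemize}
\item[(a)] \emph{(Hofer--Zehnder)} There are more than $\sum_i b_i(\mathbf a)$ contractible fixed points.
\item[(b)] \emph{(Conley)} $b_i(\mathbf a)\neq 0$ for some $i\neq n$.
\item[(c)] $\chi(M)=0$, e.g., $M=\T^{2n}$, and there is a contractible fixed point.
\end{itemize}
If all iterates of $\phi$ are non-degenerate, then the number of contractible periodic points is either $(-1)^n\chi(M)$ or infinite.
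\end{Corollary}

Parts (a)--(c) are immediate from the theorem, because $\sum b_i(\mathbf a)\geq|\chi(M)|$. For the last assertion, apply the theorem to an iterate for which all contractible periodic points have period one.

Here is an outline of the proof. Aperiodicity gives a twist map with the same flux as $\phi$ whose contractible orbits, up to any prescribed period, are the zeros of a fixed Morse one-form. The cone of the continuation map between the $k$-th iterates of the two maps is acyclic, and its bars have length $O(k)$. After division by $k$, the lengths lie in a finite set because the flux is rational. If no new orbits appear, these normalized barcodes increase along the sequence $k,pk,p^2k,\dots$ for a prime $p$, so they are constant on long stretches. On such a stretch every fixed point is paired with one and the same partner, and the difference of their indices does not change. But $k$ and $p$ can be chosen so that $\mu-\Delta$, the difference between the Conley--Zehnder index and the mean index, changes sign within the stretch. This is possible only if all indices vanish.

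The inequality for barcodes comes from the equivariant pair-of-pants product of Seidel \cite{Se15} and Shelukhin--Zhao \cite{ShZ21}. Its use for the Hofer--Zehnder conjecture is due to Shelukhin \cite{Sh22}, and the idea of following individual bars under iteration is due to \c Cineli, Ginzburg and G\"urel \cite{CGG}. In those papers the bars are bounded independently of $k$, which gives a contradiction at once. Here they may grow linearly, and the contradiction comes from the case of equality. Our choice of iterations is a variant of the common index jump of Long and Zhu \cite{LZ02}.

\begin{Example}\label{ex:surfaces}
Let $M=\Sigma_1\times\dots\times\Sigma_n$, with $\Sigma_j$ of genus $g_j\geq 2$, and let $\mathbf a$ be a rational class with non-zero component on exactly $r$ factors. By the K\"unneth formula, $b_i(\mathbf a)\neq0$ exactly when $r\leq i\leq 2n-r$. If $r<n$, every non-degenerate $\phi$ with flux $\mathbf a$ has infinitely many contractible periodic points; the case $r=1$ is in \cite{ABF26}. If $r=n$, the same is true unless $\phi$ has exactly $\prod(2g_j-2)$ contractible fixed points.\qed
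\end{Example}

\begin{Example}
Let $M$ be a product of curves of positive genus, or a smooth complete intersection in an abelian variety. It is symplectically aspherical, and $T^*M$ is generated by holomorphic one-forms. Hence an open dense set of these forms have only non-degenerate zeros. As $\alpha\mapsto[\operatorname{Re}\alpha]$ is an isomorphism onto $H^1(M;\R)$, some of them have rational real part. By Proposition~\ref{prop:examples}(c), the finite case of Theorem~\ref{thm:main} occurs on $M$.\qed
\end{Example}

\begin{Example}\label{ex:index}
Suppose that a map of $\T^4$ has two contractible fixed points: $x$, elliptic with rationally independent irrational rotation numbers $\lambda_1,\lambda_2$, and $y$, with one hyperbolic plane of index zero and one elliptic plane of irrational rotation number $\lambda_1+\lambda_2$. Then
\[
\mu(x^k)-\mu(y^k)=2\lfloor k\lambda_1\rfloor+2\lfloor k\lambda_2\rfloor-2\lfloor k(\lambda_1+\lambda_2)\rfloor+1=\pm1
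\]
for every $k$. As far as indices are concerned, $x^k$ and $y^k$ can generate an acyclic complex for all $k$. For rational flux, Theorem~\ref{thm:main} shows that there are nevertheless infinitely many other orbits.\qed
\end{Example}

\section{Preliminaries}

\subsection{Symplectomorphisms}
From now on, until Section~\ref{sec:proofprop}, $M$ is closed, connected and symplectically aspherical, and $\theta$ is a closed one-form whose group of periods is $h_1\Z$, $h_1>0$.

\subsubsection{Periodic orbits and the action functional}
Let $\MM\to M$ be the infinite cyclic covering on which $\theta$ has a primitive $\HH$. A \emph{$\theta$-Hamiltonian} is a smooth function $G\colon\R/\Z\times\MM\to\R$ such that $G-\HH$ descends to $\R/\Z\times M$. Its Hamiltonian vector field $X_G$ descends to $M$ and generates an isotopy with flux $[\theta]$. Conversely, by \cite[Lemma~2.1]{LO95}, every isotopy with flux $[\theta]$ is homotopic, with fixed end points, to one of this form. Such a homotopy changes neither the contractible periodic points nor their indices.

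Let $\CP_k(G)$ be the set of contractible $k$-periodic orbits $x\colon\R/k\Z\to M$ of $X_G$. The action of a lift $\tilde x$ of $x$ to $\MM$ is
\[
\CA_G(\tilde x)=-\int_D v^*\omega+\int_0^k G_t(\tilde x(t))\,dt,
\]
where $v\colon D\to M$ is any disk bounding $x$. Changing the lift changes the action by an element of $kh_1\Z$. Thus $x\in\CP_1(G)$ has a well-defined action $a(x)\in\R/h_1\Z$, and the lifts of the iterate $x^k$ have actions in $k\,(a(x)+h_1\Z)$.

We say that $G$ is \emph{perfect at $k$} if every element of $\CP_k(G)$ is non-degenerate and is the $k$-th iterate of an element of $\CP_1(G)$. In this case $G$ is also perfect at each divisor of $k$, and we identify $\CP_k(G)$ with $\CP_1(G)$.

\subsubsection{Mean index}
Denote by $\mu$ the Conley--Zehnder index, normalized so that a non-degenerate critical point $z$ of a $C^2$-small autonomous Hamiltonian has $\mu=\ind(z)-n$, and by $\Delta$ the mean index. Both are independent of the capping.

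Let $x\in\CP_1(G)$ be non-degenerate. There are numbers $\lambda_1,\dots,\lambda_m\in(\R/\Z)\setminus\{0\}$, with $m\leq n$, such that
\begin{equation}\label{eq:index}
\mu(x^k)=k\Delta(x)+\sum_{j=1}^m\big(1-2\{k\lambda_j\}\big)
\end{equation}
whenever $x^k$ is non-degenerate. Here $\{\cdot\}$ is the fractional part. The numbers $e^{2\pi i\lambda_j}$ are the Floquet multipliers of $x$ on the unit circle other than $-1$, with one taken from each conjugate pair according to the Krein sign. See \cite[Section~3]{SaZ92} or \cite[Section~3]{ABF26}. In particular, $|\mu(x^k)-k\Delta(x)|\leq n$.

\subsection{Floer--Novikov Cohomology}
Fix an odd prime $p$. Let $\Lambda_0$ be the ring of series $\sum c_iT^{e_i}$ with $c_i\in\F_p$, $e_i\geq0$ and $e_i\to\infty$. It is a valuation ring, and the valuation of a series is its least exponent. Let $\CO$ be the ring defined in the same way with coefficients in the field $\F_p(u)$, so that $\Lambda_0[u]\subset\CO$.

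\subsubsection{The complex and continuation maps}
Assume that all orbits in $\CP_k(G)$ are non-degenerate, and choose a regular $k$-periodic compatible almost complex structure $J$. The Floer--Novikov cochain complex $C_k(G)$ of \cite{LO95}, taken with coherent orientations, is the free $\Lambda_0$-module on $\CP_k(G)$, graded by $\mu$. Its differential has degree one. The coefficient of $y$ in $dx$ counts the isolated solutions $v\colon\R\times\R/k\Z\to M$ of
\[
\partial_sv+J(\partial_tv-X_G)=0
\]
that tend to $y$ as $s\to-\infty$ and to $x$ as $s\to+\infty$. A solution has weight $\pm T^{\CA_G(\tilde y)-\CA_G(\tilde x)}$, where $\tilde y$ and $\tilde x$ are the ends of a lift of $v$. The exponent is the energy of $v$, so it is positive.

Let $G'$ be a second $\theta$-Hamiltonian, non-degenerate in the same sense, with
\begin{equation}\label{eq:c}
1\leq G'-G\leq c-1
\end{equation}
for a constant $c$. Since $G'-G$ is a function on $\R/\Z\times M$, continuation maps are defined and estimated as for Hamiltonian diffeomorphisms; cf.\ \cite{LO95,Us13}. The linear homotopy gives a chain map $\Phi_k\colon C_k(G)\to C_k(G')$, with weights $T^{\CA_{G'}(\tilde y)-\CA_G(\tilde x)}$, all of whose exponents are positive. The reverse continuation map $\Psi_k$, and the homotopies from $\Psi_k\Phi_k$ and $\Phi_k\Psi_k$ to the identity, have exponents at least $-kc$. Therefore $T^{kc}$ annihilates the kernel and the cokernel of the map induced by $\Phi_k$ in cohomology. Setting
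\[
K_k:=\Cone(\Phi_k),
\]
we obtain
\begin{equation}\label{eq:torsion}
T^{2kc}\cdot H(K_k)=0.
\end{equation}
The complex $K_k$ is free on $\CP_k(G)\sqcup\CP_k(G')$. Its grading $\deg_k$ is $\mu-1$ on the first set and $\mu$ on the second.

\subsubsection{Barcodes}
A finitely generated free complex over $\Lambda_0$ or $\CO$ (graded by $\Z$ or $\Z_2$) with torsion cohomology is a direct sum of \emph{elementary complexes} $E_\beta$, $\beta\geq0$. Here $E_\beta$ has two generators and its differential is multiplication by $T^\beta$; see \cite{UZ16}. The exponents $\beta_1\leq\dots\leq\beta_r$ that occur are the \emph{bars}, and together they form the \emph{barcode}. The positive bars are determined by the cohomology. Since the $T^{\beta_i}$ are the elementary divisors of the differential,
\begin{equation}\label{eq:minors}
\beta_1+\dots+\beta_i=\text{the least valuation of an $i\times i$ minor of $d$.}
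\end{equation}

\begin{Lemma}\label{lem:pairs}
Let $G$ and $G'$ be perfect at $k$ and satisfy \eqref{eq:c}, and set $X=\CP_1(G)\sqcup\CP_1(G')$. Then all bars of $K_k$ lie in $(0,2kc]$. Moreover, $X$ splits into ordered pairs $(x,y)$, one for each bar $\beta$, such that
\[
\beta/k\in a(y)-a(x)+h_1\Z\quad\text{and}\quad\deg_ky=\deg_kx+1.
\]
\end{Lemma}

\begin{proof}
The bars are positive because all exponents in the differential are positive, and they are at most $2kc$ by \eqref{eq:torsion}. The matrix entry $d_{xy}$ from $x$ to $y$ has all its exponents in $k(a(y)-a(x)+h_1\Z)$, and it vanishes unless $\deg_ky=\deg_kx+1$.

Choose an entry $d_{xy}$ of least valuation $\beta$. It divides all other entries in $\Lambda_0$. Gaussian elimination therefore splits off a summand $E_\beta$. The complementary summand is a complex on $X\setminus\{x,y\}$ with entries
\[
d_{x'y'}-d_{x'y}\,d_{xy}^{-1}\,d_{xy'}.
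\]
These entries satisfy the same conditions on exponents and degrees, so we can repeat the step. By \eqref{eq:torsion} the process ends only when no generator is left.
\end{proof}

\subsection{The equivariant pair-of-pants product}
Let $u$ and $\vartheta$ have degrees two and one. If $\Z_p$ acts on a complex $V$ with generator $\sigma$, the group cochain complex is $C^*(\Z_p;V)=(V\oplus V\vartheta)[u]$. Up to the usual signs, its differential is that of $V$ plus the maps $1-\sigma\colon V\to V\vartheta$ and $u(1+\sigma+\dots+\sigma^{p-1})\colon V\vartheta\to V$. We let $\Z_p$ act on a tensor power $C^{\otimes p}$ over $\Lambda_0$ by cyclic permutations, with Koszul signs.

The following construction is due to Shelukhin and Zhao \cite{ShZ21}, and to Seidel \cite{Se15} for $p=2$. It is carried out in \cite{ShZ21} for exact symplectomorphisms and for Hamiltonian diffeomorphisms of aspherical manifolds. We explain below why non-zero flux changes only the weights.

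\begin{Proposition}\label{prop:pants}
Let $G$ be perfect at $pk$.
\begin{itemize}
\item[(a)] The module $C^{\eq}(G)=\big(C_{pk}(G)\oplus C_{pk}(G)\vartheta\big)[u]$ carries a $\Lambda_0[u]$-linear differential of degree one. Modulo $u$ this differential is block triangular, and both diagonal blocks are, up to sign, the differential of $C_{pk}(G)$.
\item[(b)] There is a homogeneous $\Lambda_0[u]$-linear chain map
\[
\wp_G\colon C^*\big(\Z_p;C_k(G)^{\otimes p}\big)\to C^{\eq}(G)
\]
which becomes a quasi-isomorphism after tensoring with $\CO$.
\item[(c)] If $G'$ is also perfect at $pk$ and satisfies \eqref{eq:c}, there is a chain map $\Phi^{\eq}\colon C^{\eq}(G)\to C^{\eq}(G')$. Modulo $u$ it is block triangular in the same way, with both diagonal blocks equal to $\Phi_{pk}$. The maps $\Phi^{\eq}\circ\wp_G$ and $\wp_{G'}\circ\Phi_k^{\otimes p}$ are chain homotopic over $\Lambda_0[u]$.
\end{itemize}
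\end{Proposition}

\begin{proof}
\emph{The moduli spaces.} As in \cite{ShZ21}, take a $\Z_p$-invariant Morse function on $S^\infty$ with one orbit of critical points in each degree. These orbits correspond to the monomials $1,\vartheta,u,u\vartheta,\dots$. Take a family $J_w$, $w\in S^\infty$, of $pk$-periodic almost complex structures which is equivariant for the time shift by $k$ and invariant under the shift of $S^\infty$ that raises degrees by two. Near one critical point of each orbit, let $J_w$ be the structure used for $C_{pk}(G)$.

The differential in (a) counts pairs $(w,v)$, where $w$ is a gradient line and $v$ solves Floer's equation for $J_{w(s)}$. Constant lines give the diagonal blocks. Modulo $u$, the only other terms come from lines between degrees zero and one, and they map $C_{pk}(G)$ to $C_{pk}(G)\vartheta$. The map $\Phi^{\eq}$ is defined in the same way from the continuation equation.

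For the product, let $S\to\R\times\R/k\Z$ be the $p$-fold cyclic covering branched at one point, with one end over $s=-\infty$ and $p$ ends over $s=+\infty$. The surface $S$ has genus zero. The map $\wp_G$ counts pairs $(w,v)$, where $v\colon S\to M$ solves
\begin{equation}\label{eq:pants}
(dv-X_G\otimes dt)^{0,1}=0.
\end{equation}
The almost complex structure depends equivariantly on $w$ and on the point of $S$, and on the $p$ input ends it is the one used for $C_k(G)$. For transversality one adds to \eqref{eq:pants} an arbitrarily small Hamiltonian perturbation, compactly supported in $S$.

For the homotopy in (c), replace $G$ in \eqref{eq:pants} by $G'+\rho(s-s_0)(G-G')$, where $\rho$ is a cut-off function increasing from $0$ to $1$ and $s_0\in\R$ is an additional parameter. As $s_0\to-\infty$, the transition moves out along the output end, and we obtain $\Phi^{\eq}\circ\wp_G$. As $s_0\to+\infty$, it moves out along all $p$ input ends, and we obtain $\wp_{G'}\circ\Phi_k^{\otimes p}$.

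\emph{Weights and compactness.} All these equations are posed on the closed manifold $M$. Every domain has genus zero and contractible asymptotic loops, so every solution lifts to $\MM$. We weight a solution by $T^e$, where $e$ is the action of the output of a lift minus the sum of the actions of its inputs. This number does not depend on the lift. It is additive under breaking, and the energy identity on $\MM$ bounds the energy by $e$ plus a constant.

Since there are no holomorphic spheres, the solutions with bounded $e$ are compact up to breaking. The counts therefore converge in the Novikov ring. Transversality, gluing and orientations do not involve the flux, so the usual description of the ends of the one-dimensional moduli spaces gives the stated identities, one exponent at a time. Because the complexes are $\Z$-graded and have finitely many generators, only finitely many powers of $u$ occur.

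\emph{The exponents are non-negative.} Without the perturbation, $e$ equals the energy for the differential and for $\wp_G$. For $\Phi^{\eq}$ and for the homotopy, $e\geq pk$ by \eqref{eq:c}. The possible values of $e$ lie in finitely many cosets of $kh_1\Z$, hence in a discrete set. So $e\geq0$ still holds when the perturbation is small enough.

\emph{The leading term of $\wp_G$.} Solutions with $e=0$ have energy tending to zero with the perturbation. The unperturbed solutions of zero energy are the maps $v=x(t)$, $x\in\CP_k(G)$. By compactness, for a small perturbation every solution with $e=0$ stays in an isolating neighborhood of one orbit $x$, has all inputs equal to $x$, and has output $x^p$.

Now reduce modulo the maximal ideal of $\CO$. The source of $\wp_G$ becomes the sum of the pieces generated by the $x^{\otimes p}$ and of a piece on which $\Z_p$ permutes the generators freely; the latter is acyclic. The target becomes the sum of the local equivariant complexes of the orbits $x^p$. The map becomes the sum of the local products
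\[
C^*\big(\Z_p;CF^{\mathrm{loc}}(x)^{\otimes p}\big)\to CF^{\mathrm{loc}}_{\Z_p}(x^p).
\]
These depend only on the germ of $G$ along a lift of $x$, where $G$ is an ordinary Hamiltonian. The local theorem of \cite{ShZ21} says that each of them is a quasi-isomorphism after inverting $u$; for $p=2$ this is \cite[Proposition~6.7]{Se15}. Thus the cone of $\wp_G\otimes\CO$ is a finitely generated free complex which is acyclic modulo the maximal ideal. By Nakayama's lemma it is acyclic.
\end{proof}

\section{Proof of the Main Result}

\subsection{Bar-Stretching Theorem}
The key property of the complexes $K_k$ is the following analogue of Shelukhin's Smith-type inequality \cite{Sh22}.

\begin{Theorem}\label{thm:stretch}
Let $G$ and $G'$ be perfect at $pk$ and satisfy \eqref{eq:c}. Let $\beta_1\leq\dots\leq\beta_r$ be the bars of $K_k$, and $\beta'_1\leq\dots\leq\beta'_r$ the bars of $K_{pk}$. Then
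\[
\beta'_1+\dots+\beta'_i\geq p\,(\beta_1+\dots+\beta_i)\qquad\text{for } i=1,\dots,r.
\]
\end{Theorem}

For a finitely generated free $\Lambda_0$-complex $V$ with a $\Z_p$-action, put
\[
\CT V=C^*(\Z_p;V)\otimes_{\Lambda_0[u]}\CO.
\]
The functor $\CT$ is exact. The complex $\CT V$ is acyclic in two cases.
\begin{itemize}
\item Every term of $V$ is a free $\Lambda_0[\Z_p]$-module. To see this, filter by the degree in $V$.
\item $V$ is contractible over $\Lambda_0$, not necessarily equivariantly. Indeed, the commutator of a contraction with the differential of $\CT V$ is the identity plus a nilpotent operator.
\end{itemize}

\begin{Lemma}\label{lem:tate}
Let $\Phi\colon C\to C'$ be a chain map of finitely generated free graded $\Lambda_0$-complexes, and suppose that $K=\Cone(\Phi)$ has torsion cohomology and bars $\beta_1,\dots,\beta_r$. Then the cohomology of the cone of $\CT(\Phi^{\otimes p})$ is
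\[
\bigoplus_{i=1}^r\big(\CO/T^{p\beta_i}\CO\big)^{2}.
\]
\end{Lemma}

\begin{proof}
By the second case above, the functor $C\mapsto\CT(C^{\otimes p})$ takes homotopy equivalences to quasi-isomorphisms. We may therefore replace $C'$ by the mapping cylinder and assume that $C\subset C'$ with $C'/C=K$.

Filter $(C')^{\otimes p}$ by the number of factors lying in $C$. The extreme subquotients are $C^{\otimes p}$ and $K^{\otimes p}$. In all the others $\Z_p$ freely permutes direct summands, because $p$ is prime, and so $\CT$ makes them acyclic. Hence the cone of $\CT(\Phi^{\otimes p})$ is quasi-isomorphic to $\CT(K^{\otimes p})$. For the same reason $\CT(K^{\otimes p})$ is quasi-isomorphic to $\bigoplus_i\CT(E_{\beta_i}^{\otimes p})$.

The complex $E_\beta^{\otimes p}$ occupies $p+1$ consecutive degrees. Its two extreme terms are trivial modules of rank one, and the other terms are free over $\Lambda_0[\Z_p]$. Cancel the latter in $\CT(E_\beta^{\otimes p})$, using contractions that do not depend on $\beta$. What remains is a complex $\CO^2\to\CO^2$. Its differential is a composite that contains the differential of $E_\beta^{\otimes p}$ exactly $p$ times, so it equals $T^{p\beta}B$ for a matrix $B$ over $\F_p(u)$ independent of $\beta$. For $\beta=0$ the complex $E_\beta^{\otimes p}$ is contractible. Hence $B$ is invertible.
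\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stretch}]
Let $K^{\eq}=\Cone(\Phi^{\eq})$, with differential $d^{\eq}$. It is free of rank $4r$ over $\Lambda_0[u]$. By Proposition~\ref{prop:pants}(b),(c) and Lemma~\ref{lem:tate},
\[
H(K^{\eq}\otimes\CO)\cong\bigoplus_{i=1}^r\big(\CO/T^{p\beta_i}\CO\big)^2.
\]
The $\beta_i$ are positive, so the $2r$ bars of $K^{\eq}\otimes\CO$ are the numbers $p\beta_i$, each taken twice. By \eqref{eq:minors}, every $2i\times2i$ minor of $d^{\eq}$ has valuation at least $2p(\beta_1+\dots+\beta_i)$.

Choose an $i\times i$ minor $m$ of the differential of $K_{pk}$ with valuation $\beta'_1+\dots+\beta'_i$. Let $I$ and $I'$ index its rows and columns. Consider the minor of $d^{\eq}$ with rows $I\sqcup I\vartheta$ and columns $I'\sqcup I'\vartheta$. By Proposition~\ref{prop:pants}(a),(c), its reduction modulo $u$ is $\pm m^2$. Setting $u=0$ cannot decrease the valuation, and the inequality follows.
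\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We need two more lemmas. The first provides the map with which $\phi$ is compared.

\begin{Lemma}\label{lem:twist}
Suppose that every contractible closed orbit of $X_\theta$ is constant. There are a closed Morse one-form with zero set $Q$ and a family of autonomous $\theta$-Hamiltonians $G_\epsilon$, $\epsilon\in(0,1]$, with the following properties.
\begin{itemize}
\item[(a)] The function $G_\epsilon-\HH$ is bounded uniformly in $\epsilon$.
\item[(b)] Given $\bar k\in\N$, if $\epsilon$ is small enough then for all $k\leq\bar k$ the set $\CP_k(G_\epsilon)$ consists of the constant orbits $z\in Q$. They are non-degenerate, and $\mu(z^k)=\ind(z)-n$.
\end{itemize}
\end{Lemma}

\begin{proof}
The function $\HH$ descends to a map $h\colon M\to\R/h_1\Z$. Choose a closed arc $A$ of regular values of $h$ and a smaller closed arc $A_0$ in its interior. Perturb $h$ slightly, away from $h^{-1}(A)$, to a Morse map $h'$ with $(h')^{-1}(A_0)=h^{-1}(A_0)$. Let $Q$ be the zero set of $dh'$, and let $\HH'\colon\MM\to\R$ be a lift of $h'$.

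Take a smooth non-decreasing function $f\colon\R\to\R$ such that $f(y+h_1)=f(y)+h_1$ and $f'$ is supported over the interior of $A_0$. Set
\[
G_\epsilon=\epsilon\HH'+(1-\epsilon)\,f\circ\HH'.
\]
This is a $\theta$-Hamiltonian satisfying (a), and its flow preserves $h'$. On a level over $A_0$ its vector field is a positive constant multiple of $X_\theta$, which has no zeros there. So these levels carry no contractible closed orbit. On all other levels the vector field is $\epsilon X_{dh'}$. Non-constant closed orbits of the fixed vector field $X_{dh'}$ have periods bounded away from zero \cite{Yo69}. This gives (b) once $\epsilon\bar k$ is small.
\end{proof}

The second lemma produces iterations that reverse the sign of $\mu-\Delta$.

\begin{Lemma}\label{lem:reverse}
Let $P$ be a finite set of non-degenerate contractible one-periodic orbits. Let $N\in\N$ be divisible by the order of every Floquet multiplier of these orbits which is a root of unity. Then there are an odd prime $p\nmid N$ and $L\in\N$ with the following property. For every $R\in\N$ there are arbitrarily large integers $k$, relatively prime to $N$, such that for $k_j=p^{jL}k$
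\begin{equation}\label{eq:reverse}
\Big|\mu(x^{k_j})-k_j\Delta(x)-(-1)^j\big(\mu(x)-\Delta(x)\big)\Big|<\frac14
\end{equation}
for all $x\in P$ and $j=0,\dots,R$.
\end{Lemma}

\begin{proof}
Collect the numbers $\lambda_j$ from \eqref{eq:index}, for all $x\in P$, into one point $\lambda$ of a torus, and put $g=(\lambda,1/N)$. If $k$ is relatively prime to $N$, then $x^k$ is non-degenerate and
\[
\mu(x^k)-k\Delta(x)=f_x(kg),\qquad f_x(\xi)=\sum(1-2\{\xi_j\}),
\]
where the sum runs over the coordinates belonging to $x$. On the open set where all coordinates of the $\lambda$-part are non-zero, $f_x$ is continuous and odd. This set contains $g$.

Let $\Gamma$ be the closure of the group generated by $g$. Let $\Gamma_0$ be its identity component, a torus or a point, and let $N_1$ be the index of $\Gamma_0$ in $\Gamma$. The last coordinate shows that $N$ divides $N_1$. Choose an open neighborhood $U$ of $g$ in $g+\Gamma_0$ on which those coordinates are non-zero and $|f_x-f_x(g)|<1/4$ for all $x\in P$.

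By Dirichlet's theorem there is an odd prime $p\equiv-1\pmod{N_1}$. For odd $L$ the number $q=p^L+1$ is divisible by $N_1$, so $qg\in\Gamma_0$. Since $\Gamma_0$ is divisible, the solutions of $q\xi=0$ in $g+\Gamma_0$ form a coset of the $q$-torsion subgroup of $\Gamma_0$. These cosets become dense as $L\to\infty$. Hence we can fix $L$ and $\xi\in U$ with
\[
p^L\xi=-\xi.
\]

The points $kg$, for $k\equiv1\pmod{N_1}$ larger than any given bound, are dense in $g+\Gamma_0$. If $kg$ is close enough to $\xi$, then $p^{jL}kg\in(-1)^jU$ for $j=0,\dots,R$. As $f_x$ is odd and $f_x(g)=\mu(x)-\Delta(x)$, this gives \eqref{eq:reverse}.
\end{proof}

We now prove the theorem. If there are finitely many contractible periodic points, the product of their periods can serve as $N$. So it is enough to work under the weaker assumption in the last sentence of the theorem. Let $P$ be the set of contractible fixed points, which is finite by non-degeneracy. Replacing $N$ by a multiple, we may assume that it satisfies the hypothesis of Lemma~\ref{lem:reverse}.

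Choose $\theta\in\mathbf a$ as in the definition of aperiodicity, and a $\theta$-Hamiltonian $G'$ generating $\phi$. By the choice of $N$, the Hamiltonian $G'$ is perfect at every integer relatively prime to $N$.

\smallskip
\emph{Step 1: the constants.} Take $Q$ and $G_\epsilon$ from Lemma~\ref{lem:twist}. After adding a constant to $G'$, there is $c$ such that
\[
2\leq G'-G_\epsilon\leq c-2\qquad\text{for all }\epsilon.
\]
Put $X=Q\sqcup P$ and $\nu=|X|$, and fix an integer
\[
R\geq\big(\nu^2(2c/h_1+1)+1\big)^{\nu}.
\]
The point is that $R$ is fixed before any of the following choices are made.

Take $p$, $L$ and $k$ from Lemma~\ref{lem:reverse}, and write $k_j=p^{jL}k$. We choose $k$ so large that
\begin{equation}\label{eq:klarge}
k\delta>2n+2
\end{equation}
for every non-zero number $\delta$ of the form $|\Delta(x)|$ or $|\Delta(x)-\Delta(y)|$ with $x,y\in P$. Then let $G=G_\epsilon$, with $\epsilon$ so small that Lemma~\ref{lem:twist}(b) holds for $\bar k=k_R$. Both $G$ and $G'$ are perfect at $k_R$.

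\smallskip
\emph{Step 2: general position.} The graphs of the orbits in $\CP_1(G')$ are disjoint in $\R/\Z\times M$. Add to $G'$ a $C^2$-small function which equals a constant near each of these graphs, and do the same for $G$. The old orbits and their linearized flows are unchanged. By non-degeneracy and the Arzel\`a--Ascoli theorem, no new contractible $k_R$-periodic orbit appears. The actions $a(x)$ are shifted by arbitrary small constants. We may therefore assume that \eqref{eq:c} holds, that $G$ and $G'$ are still perfect at $k_R$, and that
\begin{equation}\label{eq:generic}
\text{the classes } a(y)-a(x)\in\R/h_1\Z\text{ are pairwise distinct}
\end{equation}
as $(x,y)$ runs over the ordered pairs of distinct elements of $X$.

\smallskip
\emph{Step 3: the barcodes stabilize.} For $m=k,pk,p^2k,\dots,k_R$, form the complex $K_m$ with coefficients in $\F_p$. Let $B(m)$ be its barcode divided by $m$. By Lemma~\ref{lem:pairs}, $B(m)$ consists of $\nu/2$ numbers from the set
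\[
(0,2c]\cap\bigcup_{x,y\in X}\big(a(y)-a(x)+h_1\Z\big).
\]
This set does not depend on $m$ and has at most $\nu^2(2c/h_1+1)$ elements. Hence $B(m)$ takes at most $R$ values, and two of $B(k_0),\dots,B(k_R)$ coincide.

By Theorem~\ref{thm:stretch}, for every $i$ the sum of the $i$ smallest elements of $B(m)$ is non-decreasing in $m$. These sums determine $B(m)$. It follows that
\[
B(k_j)=B(k_{j+1})\qquad\text{for some }j<R.
\]
By \eqref{eq:generic}, each element of $B(m)$ determines the ordered pair attached to it in Lemma~\ref{lem:pairs}. So $X$ splits into the same ordered pairs $(x,y)$ for $m=k_j$ and for $m=k_{j+1}$. Each of these pairs satisfies
\begin{equation}\label{eq:stable}
\deg_my-\deg_mx=1\qquad\text{for both }m=k_j\text{ and }m=k_{j+1}.
\end{equation}

\smallskip
\emph{Step 4: the indices vanish.} Suppose that both members of a pair $(x,y)$ lie in $P$. Then $\mu(y^m)-\mu(x^m)=1$ for $m=k_j,k_{j+1}$. Hence $m|\Delta(y)-\Delta(x)|\leq2n+1$, and \eqref{eq:klarge} gives $\Delta(x)=\Delta(y)$. By \eqref{eq:reverse}, the integer $\mu(y)-\mu(x)$ is then within $1/2$ of both $1$ and $-1$. This is impossible.

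Thus every $x\in P$ is paired with a point $z\in Q$. The degree of $z$ is $\ind(z)-n-1$ for all $m$ under consideration. By \eqref{eq:stable},
\[
\mu(x^{k_j})=\mu(x^{k_{j+1}})=:\mu_0,\qquad|\mu_0|\leq n+2.
\]
Therefore $k_j|\Delta(x)|\leq2n+2$, and $\Delta(x)=0$ by \eqref{eq:klarge}. Now \eqref{eq:reverse} shows that $\mu_0$ equals both $\mu(x)$ and $-\mu(x)$. Hence $\mu(x)=0$, which proves (i).

\smallskip
\emph{Step 5: the count.} The complexes $C_1(G)$ and $C_1(G')$ become homotopy equivalent when $T$ is inverted, so they have the same Euler characteristic. By (i) and the Poincar\'e--Hopf theorem,
\[
|P|=\sum_{z\in Q}(-1)^{\ind(z)-n}=(-1)^n\chi(M).
\]
This is (ii). Finally, L\^e and Ono proved that the Floer--Novikov homology of a non-degenerate isotopy has rank $b_{i+n}(\mathbf a)$ in degree $i$; see \cite{LO95,LO20}, and \cite[Section~3]{ABF26} for the graded statement. By (i), the complex has no generators in non-zero degrees, and (iii) follows.\qed

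\begin{Remark}\label{rmk:limits}
The essential use of rationality is in Step~3, where it leaves only finitely many possible barcodes. If the periods of $\theta$ are dense, the normalized bars could increase at every step while staying bounded, and we do not know how to exclude this. Aperiodicity is used only in Lemma~\ref{lem:twist}. We expect Theorem~\ref{thm:main} to hold without either assumption, but we have not proved it.\qed
\end{Remark}

\subsection{Proof of Proposition~\ref{prop:examples}}\label{sec:proofprop}
Let $M$ be closed and K\"ahler, with complex structure $J$. By Hodge theory, every class in $H^1(M;\R)$ contains the real part $\theta$ of a closed holomorphic one-form. The form $\eta=-\theta\circ J$ is its imaginary part and is therefore closed. Since $X_\theta=J\theta^\sharp$, where $\sharp$ denotes the metric dual, we have $X_\theta=\eta^\sharp$. Thus
\[
\int_\gamma\eta=\int_\gamma|X_\theta|^2\,dt>0
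\]
for every non-constant closed orbit $\gamma$, and $\gamma$ is non-trivial even in homology. This proves (a) in the K\"ahler case.

It also proves (c). The contractible periodic points of the time-one map lie on contractible closed orbits of the flow, so they are zeros of $\alpha$. Near a non-degenerate zero, $X_\theta$ is the gradient of a Morse function, and hence the zero is hyperbolic.

Next let $M$ be the quotient of a simply connected nilpotent Lie group by a lattice, with an invariant symplectic form. By Nomizu's theorem \cite{No54}, every class in $H^1(M;\R)$ contains an invariant form $\theta$. The field $X_\theta$ is then invariant, and its orbits in the universal covering are cosets of a one-parameter subgroup. The exponential map is injective, so these orbits are closed only if $X_\theta=0$. This completes the proof of (a).

For (b), the flow of $\theta_1+\theta_2$ on $M_1\times M_2$ is the product of the two flows. A contractible closed orbit projects to contractible closed orbits in the factors, and both of these are constant. The zero class is represented by $\theta=0$.\qed

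\begin{thebibliography}{ABF26}

\bibitem[ABF24]{ABF24} M.~S. Atallah, M. Bator\'eo, B. Ferreira, \emph{The number of periodic points of surface symplectic diffeomorphisms}, arXiv:2409.14962.

\bibitem[ABF26]{ABF26} M.~S. Atallah, M. Bator\'eo, B. Ferreira, \emph{Remarks on periodic points, flux, and the mean index in symplectic dynamics}, arXiv:2610.02539.

\bibitem[Ba13]{Ba13} M. Bator\'eo, \emph{On hyperbolic points and periodic orbits of symplectomorphisms}, arXiv:1310.1974.

\bibitem[Ba16]{Ba16} M. Bator\'eo, \emph{On periodic points of symplectomorphisms on surfaces}, arXiv:1608.03249.

\bibitem[\c CGG]{CGG} E. \c Cineli, V.~L. Ginzburg, B.~Z. G\"urel, \emph{Another look at the Hofer--Zehnder conjecture}, arXiv:2009.13052.

\bibitem[Fr92]{Fr92} J. Franks, \emph{Geodesics on $S^2$ and periodic points of annulus homeomorphisms}, Invent. Math. \textbf{108} (1992), 403--418.

\bibitem[Gi10]{Gi10} V.~L. Ginzburg, \emph{The Conley conjecture}, Ann. of Math. \textbf{172} (2010), 1127--1180.

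\bibitem[GG14]{GG14} V.~L. Ginzburg, B.~Z. G\"urel, \emph{Hyperbolic fixed points and periodic orbits of Hamiltonian diffeomorphisms}, Duke Math. J. \textbf{163} (2014), 565--590.

\bibitem[Hi09]{Hi09} N. Hingston, \emph{Subharmonic solutions of Hamiltonian equations on tori}, Ann. of Math. \textbf{170} (2009), 529--560.

\bibitem[HZ]{HZ} H. Hofer, E. Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem[LO95]{LO95} H.~V. L\^e, K. Ono, \emph{Symplectic fixed points, the Calabi invariant and Novikov homology}, Topology \textbf{34} (1995), 155--176.

\bibitem[LO20]{LO20} H.~V. L\^e, K. Ono, \emph{Floer--Novikov cohomology and symplectic fixed points, revisited}, 2020.

\bibitem[LZ02]{LZ02} Y. Long, C. Zhu, \emph{Closed characteristics on compact convex hypersurfaces in $\R^{2n}$}, Ann. of Math. \textbf{155} (2002), 317--368.

\bibitem[No54]{No54} K. Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. \textbf{59} (1954), 531--538.

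\bibitem[SaZ92]{SaZ92} D. Salamon, E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. \textbf{45} (1992), 1303--1360.

\bibitem[Se15]{Se15} P. Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. \textbf{25} (2015), 942--1007.

\bibitem[Sh22]{Sh22} E. Shelukhin, \emph{On the Hofer--Zehnder conjecture}, Ann. of Math. \textbf{195} (2022), 775--839.

\bibitem[ShZ21]{ShZ21} E. Shelukhin, J. Zhao, \emph{The $\Z/(p)$-equivariant product-isomorphism in fixed point Floer cohomology}, J. Symplectic Geom. \textbf{19} (2021), 1101--1188.

\bibitem[Us13]{Us13} M. Usher, \emph{Hofer's metrics and boundary depth}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 57--128.

\bibitem[UZ16]{UZ16} M. Usher, J. Zhang, \emph{Persistent homology and Floer--Novikov theory}, Geom. Topol. \textbf{20} (2016), 3333--3430.

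\bibitem[Yo69]{Yo69} J.~A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969), 509--512.

\end{thebibliography}

\end{document}
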